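\documentclass[11pt,fleqn]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{clproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ds}{\mathbf{ds}}
\newcommand{\minor}{\preccurlyeq}
\renewcommand{\epsilon}{\varepsilon}

\title{Neighborhood complexity of nowhere dense classes\\ by packing paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eickmeyer et al.\ proved that in graphs from a nowhere dense class, the balls of a fixed radius~$r$ cut out only $\Oof(|A|^{1+\epsilon})$ different subsets of a vertex set $A$. We give a short elementary proof of this bound. It repeats one greedy packing of paths $2r$ times and then counts cliques in a degenerate graph. The only outside ingredient is the classical bound on the number of edges in a shallow minor. In particular, we need no weak coloring numbers, VC-dimension or model theory. The proof shows more: $\Oof(|A|^{1+\epsilon})$ sets of \emph{constant} size suffice to separate every vertex from $A$ with respect to paths of length at most $r$. As an application, we obtain a short proof of the almost linear kernel for \textsc{Distance-$r$ Dominating Set}.
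\end{abstract}

\section{Introduction}

\paragraph*{Sparse graphs.}
We write $H\minor_r G$, and call $H$ a \emph{depth-$r$ minor} of $G$, if the vertices of $H$ can be represented by disjoint connected subgraphs of $G$ of radius at most $r$, called \emph{branch sets}, so that the branch sets of adjacent vertices are joined by an edge. Following Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}, a class $\CCC$ is \emph{nowhere dense} if for each $r$ some complete graph is not a depth-$r$ minor of any member of $\CCC$. Planar graphs, graphs of bounded degree and, more generally, all classes of bounded expansion are examples.

\paragraph*{Domination problems.}
A set $D$ \emph{$r$-dominates} a set $Z$ if every vertex of $Z$ is at distance at most $r$ from $D$. \textsc{Distance-$r$ Dominating Set} asks whether $k$ vertices can $r$-dominate a given graph. Dawar and Kreutzer~\cite{DK} showed that the problem is fixed-parameter tractable on nowhere dense classes. Drange et al.~\cite{Drange} found a linear kernel on classes of bounded expansion, and Eickmeyer et al.~\cite{EGK} found an almost linear kernel on nowhere dense classes. Both kernels depend on bounds for the following quantity.

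\paragraph*{Neighborhood complexity.}
Let $N_r[v]$ be the ball of radius $r$ around a vertex $v$ of $G$. For $A\subseteq V(G)$ put
\[\nu_r(G,A)=|\{N_r[v]\cap A\colon v\in V(G)\}|.\]
Reidl et al.~\cite{RSS} characterized bounded expansion by linear bounds on $\nu_r$, and asked for an analogue for nowhere dense classes. The main theorem of~\cite{EGK} provides it.

\begin{theorem}[\cite{EGK}]\label{thm:main}
A subgraph-closed class $\CCC$ is nowhere dense if and only if there is a function $f$ such that $\nu_r(G,A)\leq f(r,\epsilon)\cdot|A|^{1+\epsilon}$ whenever $r\in\N$, $\epsilon>0$, $G\in\CCC$ and $\emptyset\neq A\subseteq V(G)$.
\end{theorem}

The difficulty lies in the upper bound. The proof in~\cite{EGK} first passes to a subgraph of size polynomial in $|A|$, using the stability of nowhere dense classes~\cite{AA} and the Sauer--Shelah lemma. It then orders this subgraph using Zhu's bound on weak coloring numbers~\cite{Zhu}. Finally, it bounds the VC-dimension of the weak reachability sets by means of uniform quasi-wideness, and applies the Sauer--Shelah lemma again. The same paper reports an independent proof by Micek, Ossona de Mendez, Oum and Wood, which we have not seen.

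The shortest route known to us adapts the argument of Joret and Rambaud~\cite{JR} for graphs excluding a minor. This removes the analysis of weak reachability sets by quasi-wideness. It still needs the passage to a small subgraph, Zhu's theorem, a bound on the VC-dimension of balls, and the Sauer--Shelah lemma. The extensions to first-order formulas~\cite{PST}, to monadically stable classes~\cite{stable} and to monadically dependent classes~\cite{dependent} all use the nowhere dense case as an ingredient.

\paragraph*{Our results.}
We prove the upper bound directly from the fact that shallow minors have almost linearly many edges (Theorem~\ref{thm:density}). This fact also underlies the bound on weak coloring numbers, and none of the other tools above is needed.

Say that a set $S$ \emph{$r$-separates} a vertex $v$ from $A$ if every path of length at most $r$ from $v$ to $A$ contains a vertex of $S$, possibly as an endpoint. Weak coloring numbers give separators of size $\Oof(|A|^\epsilon)$, and VC-dimension is then needed to avoid a loss exponential in this size. We construct separators of constant size, for which an exponential loss does no harm.

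\begin{theorem}\label{thm:sep}
For every nowhere dense class $\CCC$ and integer $r\geq1$ there is an integer $s$ with the following property. Given $G\in\CCC$ and a non-empty $A\subseteq V(G)$, one can assign to each vertex $v$ a set $S(v)$ of at most $s$ vertices that $r$-separates $v$ from $A$, so that the number of different sets $S(v)$ is $\Oof(|A|^{1+\epsilon})$ for every $\epsilon>0$.
\end{theorem}

Throughout, constants in $\Oof(\cdot)$ depend only on $\CCC$, $r$ and $\epsilon$. Theorem~\ref{thm:sep} also shortens the proof of the second result of~\cite{EGK}.

\begin{theorem}[\cite{EGK}]\label{thm:kernel}
Fix a nowhere dense class $\CCC$, an integer $r\geq1$ and $\epsilon>0$. From $G\in\CCC$ and $k\geq1$ one can compute in polynomial time a subgraph $G'$ with $\Oof(k^{1+\epsilon})$ vertices and a set $Z\subseteq V(G')$, such that $V(G)$ can be $r$-dominated in $G$ by at most $k$ vertices if and only if $Z$ can be $r$-dominated in $G'$ by at most $k$ vertices.
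\end{theorem}

Several ideas in our proof are borrowed. For $r=1$, Gajarsk\'y et al.~\cite{Gaj} build a shallow minor greedily and count its cliques, and our argument extends theirs to larger radii; see Liu and Wei~\cite{LW} for related counting. The maximal packing of paths in Lemma~\ref{lem:pack} is a standard device, used for example by Grohe et al.~\cite{GKRSS}. Enlarging $A$ so that other vertices see little of it is the idea of the closure lemma in~\cite{Drange}. Counting neighborhoods through separators goes back to~\cite{RSS}, and families of such separators are the \emph{guarding sets} of~\cite{JR}. Separators of bounded size in nowhere dense classes are also obtained, through quasi-wideness, in~\cite{treelike}. What we believe to be new is to iterate the packing and to look for two consecutive rounds that add no vertex of a given path.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. Theorems~\ref{thm:main} and~\ref{thm:sep} are proved in Section~\ref{sec:nei}, and Theorem~\ref{thm:kernel} in Section~\ref{sec:kernel}. We close with remarks in Section~\ref{sec:conclusion}.

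\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation.}
Graphs are finite and simple, and the length of a path is its number of edges. For $X\subseteq V(G)$, let $\dist^X(u,w)$ be the least length of a path between $u$ and $w$ with no \emph{internal} vertex in $X$, or $\infty$ if there is none. This quantity does not decrease when $X$ grows. Concatenating two paths and removing cycles shows that
\begin{equation}\label{eq:triangle}
\dist^X(u,w)\leq\dist^X(u,v)+\dist^X(v,w)\qquad\text{whenever } v\notin X.
\end{equation}

\paragraph*{Edge density of shallow minors.}
The following is the only fact about nowhere dense classes that we use for Theorems~\ref{thm:main} and~\ref{thm:sep}.

\begin{theorem}[\cite{Dvorak,NO}]\label{thm:density}
If $\CCC$ is nowhere dense, then there is a function $g$ such that for all $r\in\N$ and $\delta>0$, every $H\minor_r G\in\CCC$ satisfies $|E(H)|\leq g(r,\delta)\cdot|V(H)|^{1+\delta}$.
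\end{theorem}

\paragraph*{Quasi-wideness.}
The next result is needed only for the kernel, and only for a constant $m$.

\begin{theorem}[\cite{NO}; the algorithm is from \cite{PST}]\label{thm:uqw}
For every nowhere dense class $\CCC$ and $r\in\N$ there are an integer $s'$ and a function $N$ as follows. Given $m\in\N$, $G\in\CCC$ and $K\subseteq V(G)$ with $|K|\geq N(m)$, one can compute in time $\Oof(|K|\cdot|E(G)|)$ a set $T$ of at most $s'$ vertices and a set $L\subseteq K\setminus T$ of at least $m$ vertices whose pairwise distances in $G-T$ exceed $2r$.
\end{theorem}

\paragraph*{Distance profiles.}
The \emph{$r$-profile} of $v$ on a set $S$ is the function $b\mapsto\min(\dist(v,b),r+1)$ on $S$. There are at most $(r+2)^{|S|}$ such functions. The $r$-profile of $v$ on $A$ determines $N_r[v]\cap A$. We recall the standard link between profiles and separators.

\begin{lemma}\label{lem:profile}
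Suppose that $S$ $r$-separates both $v$ and $w$ from $A$. If $v$ and $w$ have the same $r$-profile on $S$, then they have the same $r$-profile on $A$.
\end{lemma}
\begin{proof}
Let $a\in A$ with $\dist(v,a)\leq r$. A shortest path from $v$ to $a$ contains some $b\in S$, so
\[\dist(w,a)\leq\dist(w,b)+\dist(b,a)=\dist(v,b)+\dist(b,a)=\dist(v,a).\]
The same holds with $v$ and $w$ exchanged.
\end{proof}

\section{Neighborhood complexity of nowhere dense classes}\label{sec:nei}

We enlarge $A$ in $2r$ rounds, each of which is an application of the following lemma. The separators will be small cliques of a sparse auxiliary graph on the enlarged set.

\begin{lemma}\label{lem:pack}
Let $G$ be a graph, $r\geq1$ and $B\subseteq V(G)$. There are a graph $H\minor_{2r}G$ with vertex set $B$ and a set $B^+\supseteq B$ of at most $|B|+4r|E(H)|$ vertices, such that any distinct $u,w\in B$ with $\dist^{B^+}(u,w)\leq4r$ are adjacent in $H$.
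\end{lemma}
\begin{proof}
Consider the paths of length between $1$ and $4r$ that have both ends in $B$ and no internal vertex in $B$. Take a maximal family of such paths in which no two share an internal vertex and no two have the same pair of ends. Let the edges of $H$ be these pairs of ends, and let $B^+$ consist of $B$ and all vertices of the chosen paths. Splitting each path in the middle and giving each half to its end shows that $H\minor_{2r}G$. If $u,w$ were non-adjacent in $H$, a path witnessing $\dist^{B^+}(u,w)\leq4r$ could be added to the family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Fix $t\geq2$ such that $K_t$ is not a depth-$2r$ minor of any graph in $\CCC$, and put $s=rt$. Let $B_0=A$. For $i=0,\ldots,2r-1$, apply Lemma~\ref{lem:pack} to $B_i$, obtaining a graph $H_i$ and a set $B_{i+1}=B_i^+$. Write $B=B_{2r}$ and $I=\{0,2,\ldots,2r-2\}$.

For $v\in B$ let $S(v)=\{v\}$. For $v\notin B$ let
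\[S(v)=\bigcup_{i\in I}S_i(v),\qquad\text{where}\quad S_i(v)=\{b\in B_i\colon\dist^{B_{i+2}}(v,b)\leq r\}.\]

\begin{claim}\label{cl:sep}
The set $S(v)$ $r$-separates $v$ from $A$.
\end{claim}
\begin{clproof}
We may assume that $v\notin B$. Let $P$ be a path of length at most $r$ from $v$ to $A$. The $r$ sets $B_{i+2}\setminus B_i$, for $i\in I$, are disjoint and contain neither end of $P$. As $P$ has at most $r-1$ internal vertices, it misses one of these sets, say $B_{i+2}\setminus B_i$. The first vertex of $P$ in $B_{i+2}$ then lies in $B_i$, and hence in $S_i(v)$.
\end{clproof}

For $i\in I$ and $x\notin B_{i+1}$, define
\[M_i(x)=\{b\in B_i\colon\dist^{B_{i+1}}(x,b)\leq2r\}.\]

\begin{claim}\label{cl:small}
Each set $M_i(x)$ has fewer than $t$ vertices, and each set $S(v)$ has at most $s$ vertices.
\end{claim}
\begin{clproof}
By~\eqref{eq:triangle}, any two vertices $b,b'\in M_i(x)$ satisfy $\dist^{B_{i+1}}(b,b')\leq4r$. So $M_i(x)$ is a clique of $H_i\minor_{2r}G$, and $|M_i(x)|<t$. For the second part, note that $S_i(v)\subseteq M_i(v)$ when $v\notin B$.
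\end{clproof}

It remains to count the sets $S(v)$. Let $F$ be the graph on $B$ in which two vertices are adjacent if some $S(v)$ contains both. Let $d\geq t$ be the least number such that $|E(H)|\leq d\,|V(H)|$ for all subgraphs $H$ of the graphs $H_0,\ldots,H_{2r-1}$.

\begin{claim}\label{cl:sparse}
Every set $U\subseteq B$ spans at most $2rd\,|U|$ edges of $F$.
\end{claim}
\begin{clproof}
Take an edge $bb'$ of $F[U]$, say with $b\in S_i(v)$, $b'\in S_j(v)$ and $i\leq j$, where $v\notin B$. Since $B_{i+2}\subseteq B_{j+2}$, inequality~\eqref{eq:triangle} gives $\dist^{B_{i+2}}(b,b')\leq2r$. There are two cases.
\begin{itemize}
\item If $b'\in B_{i+1}$, then $bb'$ is an edge of $H_{i+1}$, by Lemma~\ref{lem:pack}. For a given $i$, there are at most $d\,|U|$ such edges.
\item If $b'\notin B_{i+1}$, then $b\in M_i(b')$. For a given $i$, there are at most $t\,|U|\leq d\,|U|$ such edges, by Claim~\ref{cl:small}.
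\end{itemize}
Now sum over the $r$ values of $i$.
\end{clproof}

By repeatedly deleting a vertex of minimum degree, we can thus order $B$ so that every vertex has at most $4rd$ later neighbors in $F$. Each $S(v)$ is a clique of $F$ with at most $s$ vertices. If it is non-empty, it consists of its first vertex and at most $s-1$ later neighbors of that vertex. Also, Lemma~\ref{lem:pack} gives $|B_{i+1}|\leq(1+4rd)|B_i|$, so $|B|\leq(5rd)^{2r}|A|$. Therefore
\begin{equation}\label{eq:count}
|\{S(v)\colon v\in V(G)\}|\leq1+(4rd+1)^{s-1}|B|\leq(5rd)^{s+2r}\,|A|.
\end{equation}

Finally, we bound $d$. We have $|B_{i+1}|\leq|B_i|+4r\binom{|B_i|}{2}\leq2r|B_i|^2$, so $2r|B_i|\leq(2r|A|)^{2^i}$ by induction. Every subgraph of an $H_i$ is thus a depth-$2r$ minor of $G$ with at most $(2r|A|)^{4^r}$ vertices. By Theorem~\ref{thm:density},
\[d\leq t+g(2r,\delta)\cdot(2r|A|)^{4^r\delta}\qquad\text{for every }\delta>0.\]
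For $\delta=\epsilon/(4^r(s+2r))$, this shows that the right-hand side of~\eqref{eq:count} is $\Oof(|A|^{1+\epsilon})$.
\end{proof}

The upper bound of Theorem~\ref{thm:main} follows at once. The converse is well known, and we include a direct argument for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\CCC$ be nowhere dense. Clearly $\nu_0(G,A)\leq2|A|$, so let $r\geq1$ and apply Theorem~\ref{thm:sep}. By Lemma~\ref{lem:profile}, the $r$-profile of $v$ on $A$ is determined by the set $S(v)$ and the $r$-profile of $v$ on $S(v)$. Hence the number of $r$-profiles on $A$, and with it $\nu_r(G,A)$, is at most $(r+2)^s\cdot\Oof(|A|^{1+\epsilon})$.

Conversely, let $\CCC$ be subgraph-closed and not nowhere dense. Then for some $\rho$, every complete graph is a depth-$\rho$ minor of a member of $\CCC$. Fix $m$ and take the branch sets of a sufficiently large such clique. Order them, replace each by a rooted spanning tree of depth at most $\rho$, and select one edge, a \emph{link}, between every two trees. By Ramsey's theorem, there are $p,q\leq\rho$ and $m+2^m$ trees among which every link has its end in the earlier tree at depth $p$ and its other end at depth $q$. Name the first $m$ of these trees $T_1,\ldots,T_m$, and the others $T_X$ for $X\subseteq\{1,\ldots,m\}$. Let $G\in\CCC$ consist of these trees and the links between $T_i$ and $T_X$ for $i\in X$. Let $A$ be the set of roots of $T_1,\ldots,T_m$.

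A path from the root of $T_X$ to the root of $T_i$ has at least $q$ edges before its first link and at least $p$ edges after its last. If $i\notin X$, it uses at least two links. So these roots are at distance at most $p+q+1$ exactly when $i\in X$, and $\nu_{p+q+1}(G,A)=2^m$. A function $f$ as in the statement would give $2^m\leq m^2\cdot\max_{r\leq2\rho+1}f(r,1)$ for all $m$, which is false.
\end{proof}

\section{Kernelization for distance-$r$ dominating sets}\label{sec:kernel}

Fix $\CCC$, $r$ and $\epsilon$ as in Theorem~\ref{thm:kernel}. Let $\ds_r(G,Z)$ be the least size of a set that $r$-dominates $Z$ in $G$. We follow the two phases of~\cite{Drange,EGK}: first shrink the set that has to be dominated, then shrink the graph. Theorem~\ref{thm:sep} takes the place of the projection bounds and the closure lemma used there, and the next lemma takes the place of their closure under short paths. The degrees of all polynomial running times below are absolute constants.

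\begin{lemma}\label{lem:alg}
Sets $S(v)$ as in Theorem~\ref{thm:sep} can be computed in polynomial time, together with a set $B\supseteq A$ of size $\Oof(|A|^{1+\epsilon})$ such that $\dist_{G[B]}(u,w)=\dist_G(u,w)$ for all $u,w\in A$ with $\dist_G(u,w)\leq r$.
\end{lemma}
\begin{proof}
In each application of Lemma~\ref{lem:pack}, go through the pairs of vertices of $B_i$ one at a time. For each pair, add a \emph{shortest} path among those that can still be added, if there is one. The resulting family is maximal. These paths and the sets $S_i(v)$ can be found by breadth-first search. We already saw that $B=B_{2r}$ has size at most $(5rd)^{2r}|A|=\Oof(|A|^{1+\epsilon})$.

Let $P$ be a shortest path between distinct $u,w\in A$, of length at most $r$. As in Claim~\ref{cl:sep}, $P$ misses $B_{i+2}\setminus B_i$ for some $i\in I$. Cut $P$ at its vertices in $B_i$. No piece has an internal vertex in $B_{i+1}$, so each piece was available when the pair of its ends was considered in round $i$. The path chosen for that pair is no longer than the piece, and it lies in $G[B]$.
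\end{proof}

The first phase uses the irrelevant vertex technique of~\cite{DK} with the exchange argument of~\cite{Drange,EGK}. Since our separators have constant size, polynomial bounds for quasi-wideness are not needed.

\begin{lemma}\label{lem:irrelevant}
There are a constant $c$ and a polynomial-time algorithm that, given $G\in\CCC$, a set $Z\subseteq V(G)$ and a non-empty set $X$ that $r$-dominates $Z$, where $|Z|>c|X|^{1+\epsilon}$, finds $z\in Z$ with $\ds_r(G,Z\setminus\{z\})=\ds_r(G,Z)$.
\end{lemma}
\begin{proof}
Compute the separators of Theorem~\ref{thm:sep} for the set $X$ and radius $3r$, and let $s$ bound their size. Take $s'$ and $N$ from Theorem~\ref{thm:uqw}, and put $m=(s+2)(r+2)^{s+s'}$. If $c$ is large enough, then some $N(m)$ vertices of $Z$ have the same separator $S$. Apply Theorem~\ref{thm:uqw} to these vertices, obtaining $T$ and $L$. By the pigeonhole principle, there is $R\subseteq L$ of size $s+2$ whose vertices have the same $r$-profile on $S\cup T$. Return any $z\in R$.

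Let $D$ be a smallest set that $r$-dominates $Z\setminus\{z\}$. It suffices to show that $D$ also $r$-dominates $z$, so suppose that it does not. For each $x\in R\setminus\{z\}$ choose a path $P_x$ of length at most $r$ from $x$ to some $d_x\in D$. This path avoids $S\cup T$, as otherwise the equality of profiles would give $\dist(z,d_x)\leq r$. By the choice of $L$, the $s+1$ vertices $d_x$ are therefore distinct. Replacing them by $S$ yields a set $D'$ smaller than $D$.

Suppose that $a\in Z$ is at distance at most $r$ from some $d_x$. Follow $P_x$, then a shortest path from $d_x$ to $a$, and then a shortest path from $a$ to $X$. This walk leads from $x$ to $X$ and has length at most $3r$, so it meets $S$. It does not do so on $P_x$, and hence $a$ is at distance at most $r$ from $S$. Thus $D'$ also $r$-dominates $Z\setminus\{z\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
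We may assume that $G$ is non-empty. Start with $Z=V(G)$ and repeat the following step, which preserves $\ds_r(G,Z)$. The greedy algorithm for set cover~\cite{Chvatal} finds a set $X$ that $r$-dominates $Z$ and has size at most $(1+\ln|Z|)\cdot\ds_r(G,Z)$. If $|X|>(1+\ln|Z|)k$, then the instance is negative, and we return an edgeless subgraph on $k+1$ vertices, all of which have to be dominated. Otherwise, if $|Z|>c|X|^{1+\epsilon}$, we remove from $Z$ the vertex given by Lemma~\ref{lem:irrelevant}.

When neither case applies, we have $|Z|\leq c\,((1+\ln|Z|)k)^{1+\epsilon}$. Since $(1+\ln|Z|)^{1+\epsilon}=\Oof(|Z|^{\epsilon/(1+\epsilon)})$, this gives $|Z|=\Oof(k^{(1+\epsilon)^2})$.

Let $A$ consist of $Z$ and one representative $v$ for each of the sets $N_r[v]\cap Z$. Apply Lemma~\ref{lem:alg} to $A$, and return $G'=G[B]$ and $Z$. By Theorem~\ref{thm:main}, applied to the closure of $\CCC$ under subgraphs, and by Lemma~\ref{lem:alg}, the graph $G'$ has $\Oof(k^{(1+\epsilon)^4})$ vertices. A set that $r$-dominates $Z$ in $G'$ does so in $G$. Conversely, if a set $r$-dominates $Z$ in $G$, then so do the representatives of its elements, and by Lemma~\ref{lem:alg} they do so in $G'$ as well. Hence $\ds_r(G',Z)=\ds_r(G,Z)=\ds_r(G,V(G))$. It remains to rescale $\epsilon$.
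\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:density} was used only in the last step of the proof of Theorem~\ref{thm:sep}. The rest of that proof gives an explicit bound for a single graph. Suppose that $K_t\not\minor_{2r}G$, and that every depth-$2r$ minor of $G$ has at most $d$ times as many edges as vertices, where $d\geq t\geq2$ and $r\geq1$. Then for every non-empty $A\subseteq V(G)$,
\[\nu_r(G,A)\leq(r+2)^{rt}\,(5rd)^{r(t+2)}\,|A|.\]
On a class of bounded expansion, $d$ and $t$ depend only on $r$. The same argument therefore also proves the linear bound of Reidl et al.~\cite{RSS}. We have made no attempt to optimize the exponents.

\end{document}
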